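# Embedding persistence diagrams by random rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majhi, Mitra and Virk embed metric spaces with bounded-multiplicity tent covers coarsely into Hilbert space. They deduce embeddings of $n$-point persistence diagrams and of sliced multiparameter modules, with a constant of order $3^{-n/2}$. We give a short proof of these results. For diagrams and modules the embedding needs no cover: round every endpoint at random, discard the short bars, and take the square root of the resulting probability distribution. The constant improves to $1/(8\sqrt n)$, which is optimal up to an absolute factor. We also shorten the proofs of their non-embeddability theorems.

## 1. Introduction

### Definitions

Balls are open. A *tent* on a metric space $X$ is a function $\varphi(x)=\max\{r-d(p,x),0\}$, with center $p$ and radius $r>0$. A family $\Lambda$ of tents is *$(s,\theta)$-admissible* if all its radii are at most $s/2$ and $\sup_{\varphi\in\Lambda}\varphi(x)\ge\theta s/2$ for every $x$. It has *multiplicity at most $m$* if at most $m$ of its tents are positive at any point.

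We write $\operatorname{asdim}X\le K$ if, for every $R>0$, there is a uniformly bounded cover of $X$ such that each ball of radius $R$ meets at most $K+1$ members.

A *barcode* is a finite multiset of bars $[b,b')$ with $-\infty<b<b'\le\infty$. The cost of a partial matching between two barcodes is the maximum of the endpoint displacements of matched bars and the half-lengths of unmatched bars, with $|\infty-\infty|=0$. The *bottleneck distance* $d_B$ is the least cost. It is finite exactly when the barcodes have equally many infinite bars.

Let $\mathcal B_n$ be the space of barcodes with at most $n$ bars. The diagram space $\mathcal D_n\subset\mathcal B_n$ consists of those with no infinite bar. In [MMV], diagrams are padded to $n$-tuples with a diagonal point. This gives the same metric, because the entries left over by a partial matching can be paired through the diagonal.

A *slice* is a line $t\mapsto b+tv$ with $\min_i v_i=1$. A finitely presented multiparameter persistence module has a barcode on each slice. The *matching distance* $d_{\mathcal M}$ is the supremum of $d_B$ over all slices, and $d^S_{\mathcal M}$ is the maximum over a fixed set of $S$ slices. For a fixed number of parameters, $\mathcal R_n$ is the class of finitely presented modules with at most $n$ bars on every slice.

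### The theorem

The main embedding result of [MMV] consists of a general statement (Theorem 3.4 there) and its two persistence cases (Theorems 4.3 and 4.6). We prove all three, the last two with better constants.

**Main Theorem.** Let $\tau>0$, $s_j=\tau2^j$ for $j\ge0$, and $n\ge1$.

**(a)** Let $\Lambda_j$ be $(s_j,\theta)$-admissible families of multiplicity at most $m$ on a metric space $X$, where $0<\theta\le1$. Fix $x_0\in X$ and $a_j>0$ with $W=\sum a_j^2<\infty$, and put $\kappa=(2mW)^{-1/2}$. Then
$$\Phi(x)=\big(\kappa a_j(\varphi(x)-\varphi(x_0))\big)_{j\ge0,\ \varphi\in\Lambda_j}$$
is a $1$-Lipschitz map into $\ell^2(\bigsqcup_j\Lambda_j)$. The index set is countable if $X$ is separable. For $t=d(x,y)\ge\tau$ and $J=\lfloor\log_2(t/\tau)\rfloor$,
$$\|\Phi(x)-\Phi(y)\|\ge\frac{\theta}{\sqrt2}\,\kappa a_Js_J.\tag{1}$$
For such $t$, the weights $a_j=2^{-j/2}$ give
$$\frac{\theta}{4\sqrt m}\sqrt{\tau t}\le\|\Phi(x)-\Phi(y)\|\le\sqrt{\tau t},\tag{2}$$
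and the weights $a_j=(j+1)^{-(1+\delta)/2}$, $\delta>0$, give
$$\|\Phi(x)-\Phi(y)\|\ge\frac{\theta}{4\sqrt{m\,\zeta(1+\delta)}}\cdot\frac{t}{(1+\log_2(t/\tau))^{(1+\delta)/2}}.\tag{3}$$

**(b)** There is an explicit $1$-Lipschitz map $\Phi:\mathcal B_n\to\ell^2$ such that
$$\|\Phi(A)-\Phi(B)\|\ge\frac{\sqrt{\tau t}}{8\sqrt n}\qquad\text{whenever }\tau\le t=d_B(A,B)<\infty.$$

**(c)** For every set of $S$ slices there is a $\sqrt S$-Lipschitz map $\Psi:(\mathcal R_n,d^S_{\mathcal M})\to\ell^2$ such that
$$\|\Psi(M)-\Psi(M')\|\ge\frac{\sqrt{\tau t}}{8\sqrt n}\qquad\text{whenever }\tau\le t=d^S_{\mathcal M}(M,M')<\infty.$$
Moreover, $\operatorname{asdim}(\mathcal R_n,d^S_{\mathcal M})\le2nS$.

In [MMV] the constant in (b) and (c) is $3^{-n/2}/16$, which is smaller than $1/(8\sqrt n)$ for every $n$. Their Theorem 4.3 also specifies that the map is built from tents. The coordinates of our map in (b) are not tents, so Section 4 proves that version too, with their constant.

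### Previous work

Mitra and Virk proved that $\operatorname{asdim}\mathcal D_n=2n$, and hence that $\mathcal D_n$ embeds coarsely into Hilbert space [MV1]. They later gave explicit tent embeddings with a constant of order $2^{-n}$ [MV2]. The proof in [MMV] refines this construction. It builds a multiplicity-three cover of $\mathcal D_1$, takes symmetric products, builds a second cover for infinite bars, and takes products again.

Other routes give different estimates. Bate and Garcia Pulido [BG] embed $\mathcal D_n$ bi-Lipschitzly, using a Whitney decomposition and Almgren's theorem. The sliced Wasserstein method [CCO, W] gives two-sided square-root bounds, so its maps are not Lipschitz. Linear embeddings of persistence measures are studied in [T]. The dimension bound $2nS$ appears, for bounded presentations, in [MMV2].

### What is new

The new step is Lemma 2, a direct embedding of barcodes at one scale. It replaces all the cover constructions and multiplicity counts above by one application of Cauchy–Schwarz, and it treats finite and infinite bars together. It also removes the exponential loss. Multiplicities multiply over the bars, whereas our squared distances at most add. Section 5 shows that the resulting order $n^{-1/2}$ is optimal.

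Part (a) already had a short proof, and the gain there is only in economy. The mechanism is still the stacking of Assouad [A] and the orthogonality argument of [MV2].

The ingredients of Lemma 2 are known. Square roots of probability measures underlie Yu's embedding argument [Y], and their inner products multiply over independent factors, as in Kakutani [K]. Snapping diagrams to a grid, with deletion near the diagonal, is used for nearest-neighbor search in [F].

Sections 2–4 rely on no outside result.

## 2. Stacking scales

Call a map $f$ from $X$ to a Hilbert space a *$\gamma$-block at scale $s$* if, writing $t=d(x,y)$,
$$\|f(x)-f(y)\|\le\min\{t,s/2\}\ \text{ always},\qquad\|f(x)-f(y)\|\ge\gamma s\ \text{ if }t\ge s.$$

**Lemma 1.** Let $f_j$ be a $\gamma$-block at scale $s_j$ for each $j\ge0$, and let the weights $w_j>0$ sum to $1$. Then
$$F(x)=\big(\sqrt{w_j}\,(f_j(x)-f_j(x_0))\big)_{j\ge0}$$
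is a $1$-Lipschitz map into the Hilbert direct sum. For $t\ge\tau$ it satisfies $\|F(x)-F(y)\|\ge\gamma\sqrt{w_J}\,s_J$. If $w_j=2^{-j-1}$, then for $t\ge\tau$,
$$\tfrac\gamma2\sqrt{\tau t}\le\|F(x)-F(y)\|\le\sqrt{\tau t}.$$

*Proof.* The sum
$$\|F(x)-F(y)\|^2=\sum_jw_j\|f_j(x)-f_j(y)\|^2$$
is at most $t^2$. Taking $y=x_0$ shows that $F$ is well defined. Since $t/2<s_J\le t$, the $J$-th term is at least $\gamma^2w_Js_J^2$.

If $w_j=2^{-j-1}=\tau/(2s_j)$, that term is at least $\gamma^2\tau t/4$, and the whole sum is at most
$$\frac{\tau t}4\sum_j\min\Big\{\frac{2t}{s_j},\frac{s_j}{2t}\Big\}\le\tau t.$$
Indeed, the last sum splits into two geometric series, each of sum at most $2$. ∎

**Proof of (a).** Put $f_j(x)=(2m)^{-1/2}(\varphi(x))_{\varphi\in\Lambda_j}$. At most $2m$ tents are nonzero at $x$ or $y$, and each changes by at most $\min\{t,s_j/2\}$. If $t\ge s_j$, no tent is positive at both points. Then $f_j(x)$ and $f_j(y)$ are orthogonal, and each has squared norm at least $\theta^2s_j^2/(8m)$. So $f_j$ is a block with $\gamma=\theta/(2\sqrt m)$.

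With $w_j=a_j^2/W$ we have $F=\Phi$, so Lemma 1 gives the Lipschitz bound, (1) and (2). For (3), substitute $W=\zeta(1+\delta)$, $s_J>t/2$ and $J\le\log_2(t/\tau)$ in (1). Finally, if $X$ has a countable dense set, every tent is positive at one of its points, so finite multiplicity makes each $\Lambda_j$ countable. ∎

## 3. Rounding barcodes

**Lemma 2.** At every scale $s$, the space $\mathcal B_n$ has a $\frac1{4\sqrt n}$-block with values in $\ell^2$.

*Proof.* By rescaling, assume $s=2$. For $x=k+\alpha$, with $k\in\mathbb Z$ and $0\le\alpha<1$, put
$$v(x)=\cos(\pi\alpha/2)\,e_k+\sin(\pi\alpha/2)\,e_{k+1}\in\ell^2(\mathbb Z).$$
This is a continuous path of nonnegative unit vectors with speed $\pi/2<2$. Hence
$$\langle v(x),v(y)\rangle=1-\tfrac12\|v(x)-v(y)\|^2\ge1-2|x-y|^2.\tag{4}$$

Given a barcode $A$, round each finite endpoint $x$ of each bar independently, sending it to the integer $k$ with probability $v(x)_k^2$. Every endpoint moves by less than $1$. Then discard each bar whose rounded length (right endpoint minus left) is at most $2$.

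Let $P_A(T)$ be the probability that the outcome is $T$, and put
$$u(A)=\big(\sqrt{P_A(T)}\big)_T.$$
Here $T$ ranges over the countably many members of $\mathcal B_n$ whose finite endpoints are integers. The $u(A)$ are nonnegative unit vectors, so any two are at distance at most $\sqrt2$. Write $t=d_B(A,B)$.

*Claim 1: if $t\ge2$, then $\|u(A)-u(B)\|=\sqrt2$.*

Otherwise $A$ and $B$ have a common possible outcome $T$. Match their surviving bars through $T$. Matched endpoints differ by less than $2$, and the discarded bars had length less than $4$. So $t<2$, a contradiction.

*Claim 2: $\|u(A)-u(B)\|^2\le8nt^2$.*

For $t\ge1/2$ the right side is at least $2$, so assume $t<1/2$ and take an optimal matching. An unmatched bar has length less than $1$. Its rounded length is an integer less than $3$, so it is always discarded and can be ignored.

List the corresponding finite endpoints of the matched bars as $x_1,\dots,x_E$ and $y_1,\dots,y_E$. Then $E\le2n$ and $|x_i-y_i|\le t$. A list $\mathbf k\in\mathbb Z^E$ of rounded endpoints determines an outcome $g(\mathbf k)$, by the same rule for $A$ and for $B$. Thus
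$$P_A(T)=\sum_{g(\mathbf k)=T}\ \prod_iv(x_i)_{k_i}^2,\qquad P_B(T)=\sum_{g(\mathbf k)=T}\ \prod_iv(y_i)_{k_i}^2.$$
Apply Cauchy–Schwarz for each $T$, and then (4):
$$\langle u(A),u(B)\rangle\ge\sum_{\mathbf k}\prod_iv(x_i)_{k_i}v(y_i)_{k_i}=\prod_i\langle v(x_i),v(y_i)\rangle\ge(1-2t^2)^{2n}\ge1-4nt^2.$$
This proves Claim 2.

The map $f=u/\sqrt{8n}$ is therefore $1$-Lipschitz. Its distances are at most $1/(2\sqrt n)\le s/2$, and they equal $1/(2\sqrt n)=s/(4\sqrt n)$ when $t\ge s$. ∎

**Proof of (b).** Apply Lemma 1, with $w_j=2^{-j-1}$, to the blocks of Lemma 2. Use one base point for each possible number of infinite bars. ∎

**Proof of (c).** Let $\Psi(M)=(\Phi(A_1),\dots,\Phi(A_S))$, where $A_i$ is the barcode of $M$ on the $i$-th slice and $\Phi$ is the map from (b). Each component moves by at most $t$, which gives the Lipschitz bound. A slice attaining the distance $t$ gives the lower bound. The map $M\mapsto(A_1,\dots,A_S)$ preserves distances, so the dimension bound follows from the next lemma. ∎

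The lemma uses a deterministic version of the same rounding, on the classical shifted grids of dimension theory (cf. [O]).

**Lemma 3.** With the maximum metric, $\operatorname{asdim}(\mathcal B_n)^S\le2nS$.

*Proof.* Fix $R>0$, and put $E=2nS$ and $h=2R(E+1)$. For $c=0,\dots,E$, let $Q_c$ be the operation that rounds every finite endpoint down to the grid $2Rc+h\mathbb Z$ and discards bars of rounded length at most $h$. As in Claim 1, the fibers of $Q_c$ have diameter at most $h$. Put
$$U_{c,T}=\{A:\ Q_c\text{ equals }T\text{ on the whole ball }B(A,R)\}.$$
If $B(A,R)$ meets $U_{c,T}$, then $T=Q_c(A)$. So each ball of radius $R$ meets at most $E+1$ of these sets.

It remains to see that they cover. A tuple $A$ has at most $E$ finite endpoints, and each is at distance less than $R$ from at most one grid. So some grid, with index $c$ say, is at distance at least $R$ from all of them. In a matching of cost less than $R$ between $A$ and another tuple, matched endpoints then round to the same grid point. Unmatched bars have length less than $2R\le h$ and are discarded. Hence $Q_c$ is constant on $B(A,R)$. ∎

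This completes the proof of the Main Theorem.

## 4. Tent coordinates

To obtain [MMV, Theorem 4.3] with tents as coordinates, we use their lattice and check it by a shorter argument.

**Proposition 4.** For every $s>0$, the space $\mathcal D_n$ has a countable $(s,\frac14)$-admissible family of multiplicity at most $3^n$. Hence (2) gives a $1$-Lipschitz tent embedding into $\ell^2$ with lower bound $\frac1{16}3^{-n/2}\sqrt{\tau t}$ for $t\ge\tau$.

*Proof.* By rescaling, assume $s=8$. Describe a bar by its midpoint and half-length $(z,p)$. The cost of matching two bars is then their $\ell^1$-distance. Let
$$\Gamma=\{(2i,4j):i,j\in\mathbb Z,\ i\equiv j\bmod 2\},\qquad\Gamma_+=\Gamma\cap\{p>0\}.$$
Take the tents of radius $4$ centered at the diagrams in $\mathcal D_n$ with all bars in $\Gamma_+$.

Each bar lies in a $2\times4$ rectangle with two opposite corners in $\Gamma$. Its distances to these corners sum to $6$, so one is at most $3$. If $p>3$, that corner lies in $\Gamma_+$. If $p\le3$, deleting the bar costs at most $3$. So every diagram is within $3$ of a center, which proves admissibility.

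A center at distance less than $4$ from $A$ arises by moving each bar of $A$ by less than $4$ into $\Gamma_+$, with the further option of deleting it when $p<4$. The possible destinations of one bar lie in two consecutive rows and are pairwise less than $8$ apart. So any two of their indices $i$ differ by $1$ or $2$. There are therefore at most three destinations, and at most two in one row. When $p<4$, only the row $j=1$ is available. Each bar thus has at most three options, giving at most $3^n$ centers. ∎

## 5. Optimality and non-embeddability

All cubes in this section carry the $\ell^\infty$ metric. The first lemma is a version of the Hilbert space case of Mendel and Naor's metric cotype inequality, with their Fourier argument [MN].

**Lemma 5.** Let $F$ map $[0,\lambda]^{2q}$ into a Hilbert space, and let $N\ge2$ be an integer. Suppose that points at distance $\lambda$ have images at least $\alpha\ge0$ apart, and points at distance $\lambda/N$ have images at most $\beta$ apart. Then
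$$\big(1-\cos^q\tfrac{\pi}{2N}\big)\,\alpha^2\le2\beta^2.$$

*Proof.* Place $\mathbb Z_{4N}$ at equal steps around the boundary of $[0,\lambda]^2$, starting at a corner. This places $\mathbb Z_{4N}^q$ in the cube. Adding $2Ne_i$ moves a point by $\lambda$, and adding an element of $\{\pm1\}^q$ moves it by $\lambda/N$. After complexifying the target, Parseval's identity on this group gives
$$\mathbb E_x\|F(x+z)-F(x)\|^2=2\sum_\xi\Big(1-\cos\frac{\pi\,\xi\cdot z}{2N}\Big)\|\widehat F(\xi)\|^2.$$

Put $\omega=\cos\frac\pi{2N}$, and suppose that $\xi$ has $k$ odd coordinates. The average of the bracket over $z=2Ne_1,\dots,2Ne_q$ is $2k/q$. Its average over $z\in\{\pm1\}^q$ is
$$1-\prod_i\cos\frac{\pi\xi_i}{2N}\ge1-\omega^k\ge\frac kq(1-\omega^q),$$
where the last step is concavity in $k$. Comparing the two averages and summing over $\xi$ proves the lemma. ∎

Next we find cubes in the persistence spaces. Part (i) is the usual separated-bars construction (cf. [MV1]). Part (ii) uses the staircases of [MMV]. Truncating them lets one family handle bar bounds and rank bounds together.

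Write $\mathbf 1=(1,1)$. An *$\varepsilon$-interleaving* of two-parameter modules is a pair of natural maps $M(z)\to M'(z+\varepsilon\mathbf 1)$ and $M'(z)\to M(z+\varepsilon\mathbf 1)$ whose composites are the structure maps. The interleaving distance $d_I$ is the infimum of such $\varepsilon$. We use Landi's inequality $d_{\mathcal M}\le d_I$ [L].

**Lemma 6.** For all $q\ge1$ and $\lambda>0$, the cube $[0,\lambda]^{2q}$ embeds isometrically:

1. in $\mathcal D_q$, as barcodes with pairwise disjoint bars;
2. in the finitely presented two-parameter modules, under both $d_{\mathcal M}$ and $d_I$, as modules of pointwise dimension at most $1$ with at most one bar per slice.

In (ii), the modules can be chosen either to have bounded support or to have exactly one bar on every slice.

*Proof.* Write $x=(x_1,\dots,x_q)$ with $x_i=(x_i^1,x_i^2)\in[0,\lambda]^2$, and let $\varepsilon=\|x-y\|_\infty\le\lambda$.

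(i) Take the bars $[4i\lambda+x_i^1,\ (4i+3)\lambda+x_i^2)$. They are disjoint and have length at least $2\lambda$. Matching by index costs $\varepsilon$, and any other matching costs at least $\lambda$.

(ii) Let $C$ be $3(q+1)\lambda$ or $\infty$, and put
$$u_i(x)=(3i\lambda,\,3(q-i)\lambda)+x_i,\qquad U_x=\bigcup_i\big(u_i(x)+\mathbb R_{\ge0}^2\big),\qquad V=(-\infty,C)^2.$$
Let $M_x$ be the ground field on $U_x\cap V$, with identity maps there, and zero elsewhere. It is finitely presented: take generators at the $u_i$, identify each pair at its coordinatewise maximum, and, if $C<\infty$, kill the $i$-th generator at $(C,u_i^2)$ and $(u_i^1,C)$. A slice meets the support in an interval, possibly empty. If $C=\infty$ this interval is a ray, and otherwise the support is bounded.

We have $U_x+\varepsilon\mathbf 1\subseteq U_y$. Define $M_x(z)\to M_y(z+\varepsilon\mathbf 1)$ to be the identity if $z\in U_x$ and $z+\varepsilon\mathbf 1\in V$, and zero otherwise. This is natural: for $z\le z'$, both routes around the square are the identity exactly when $z\in U_x$ and $z'+\varepsilon\mathbf 1\in V$. Define the reverse map symmetrically. The composite on $M_x(z)$ is the identity exactly when $z\in U_x$ and $z+2\varepsilon\mathbf 1\in V$, as is the structure map. The same holds for $M_y$, so $d_I\le\varepsilon$.

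For the lower bound, swap $x$ and $y$ if necessary so that some coordinate of some $y_i-x_i$ equals $\varepsilon$. Consider the slice $u_i(x)+t\mathbf 1$. It reaches no quadrant of index $j\ne i$, in either module, before time $2\lambda$. So it enters $U_x$ at time $0$ and $U_y$ at time $\varepsilon$. It leaves $V$ at a time $D\in[2\lambda,\infty]$. The barcodes $\{[0,D)\}$ and $\{[\varepsilon,D)\}$ are at distance $\varepsilon$. Thus $\varepsilon\le d_{\mathcal M}\le d_I\le\varepsilon$. ∎

Recall that $F$ is a *coarse embedding* if $\rho_-(d(x,y))\le\|F(x)-F(y)\|\le\rho_+(d(x,y))$ for nondecreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$ with $\rho_-\to\infty$.

**Theorem 7.**

1. If a $1$-Lipschitz map from $\mathcal D_n$ to a Hilbert space has lower bound $c\sqrt{\tau t}$ for $t\ge\tau$, then $c\le4/(\pi\sqrt n)$. Also, $\operatorname{asdim}\mathcal D_n=2n$.
2. A space containing isometric copies of all the cubes $[0,\lambda]^{2q}$ has no coarse embedding into Hilbert space. It has infinite asymptotic dimension, is not doubling, and contains every finite metric space isometrically.

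*Proof.* For the bound on $c$, use Lemma 6(i) and apply Lemma 5 with $q=n$, $\lambda=\tau$, $\alpha=c\tau$ and $\beta=\tau/N$. Multiplying by $N^2/\tau^2$ and letting $N\to\infty$ gives $n\pi^2c^2/8\le2$.

For a coarse embedding as in (2), apply Lemma 5 with $\lambda=N$ and let $q\to\infty$. This gives $\rho_-(N)\le\sqrt2\,\rho_+(1)$ for every $N\ge2$, a contradiction.

For dimension we use Lebesgue's covering theorem [HW, Theorem IV 2]: if no member of a finite closed cover of a $K$-cube meets two opposite faces, then some point lies in $K+1$ members. Take a uniformly bounded cover in which unit balls meet finitely many members, and a $2q$-cube whose side exceeds the bound on their diameters. By compactness, finitely many members meet the cube. Applying Lebesgue's theorem to the closures of their traces gives a unit ball meeting $2q+1$ members. So arbitrarily large $2q$-cubes force $\operatorname{asdim}\ge2q$. With Lemmas 3 and 6(i), this proves both dimension statements.

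Finally, the $4^q$ vertices of a cube are equidistant, whereas equidistant sets in a doubling space have bounded size. Every finite metric space $Y$ embeds isometrically in a cube by Fréchet's map $x\mapsto(d(x,y))_{y\in Y}$. ∎

The best constant in part (b) of the Main Theorem therefore lies between $1/(8\sqrt n)$ and $4/(\pi\sqrt n)$.

By Lemma 6, Theorem 7(2) applies, for every $n\ge1$, to:

- finite diagrams with at most $n$ bars alive at a time;
- two-parameter modules in $\mathcal R_n$, under $d_{\mathcal M}$ or $d_I$;
- finitely presented two-parameter modules of bounded support and rank at most $n$, under either distance.

Lemma 6(ii), with $C=\infty$ and $\lambda=R/3$, is the staircase isometry of [MMV]. We thus also recover Theorems 5.8, 6.2 and 6.4 and Corollary 5.9 of that paper.
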